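\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Linear temperature dependence of the $c$ axis superfluid response of clean tetragonal cuprates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a tetragonal $d$-wave cuprate the interlayer hopping vanishes at the gap nodes, and the $c$-axis penetration depth of a clean crystal is believed to vary as $T^5$. We show that the long-range Coulomb interaction changes this limiting law to linear $T$. The slope is set by the $c$-axis current of a nodal quasiparticle. To leading order in the dynamically screened interaction this current is nonzero for every polarizability of the planes, and for well separated planes we obtain it in closed form. It is not generated by in-plane correlations at first order in the hopping, nor by instantaneous interlayer exchange in mean field theory. The $T^5$ law survives as an intermediate regime above a calculable cross-over temperature.
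\end{abstract}

\maketitle

The low temperature penetration depth is a direct probe of the gap nodes in cuprate superconductors. In the $ab$ plane it rises linearly with $T$ \cite{Hardy}, while along the $c$ axis it is much flatter. Xiang and Wheatley \cite{XW} traced the difference to the interlayer hopping integral, which in tetragonal compounds is proportional to $(\cos k_x-\cos k_y)^2$ \cite{Andersen} and so vanishes where the gap does. They predicted that the $c$-axis superfluid density $\rho_s^c$ of a clean crystal falls as $T^5$, apart from a very small $T^3$ correction. The $T^5$ power was later reported in HgBa$_2$CuO$_{4+\delta}$ \cite{Pana}.

The known departures from this law involve ingredients added to the ideal crystal. Disorder and incoherent tunneling give $T^2$ or $T^3$ \cite{XW,XPC,Radtke,Sheehy}. A second hopping channel, finite at the nodes, gives a linear term \cite{XW,XPC,KC}. A linear term has also been found in a dissipative phase-only model which takes the measured in-plane stiffness as input \cite{Param}. For the ideal crystal $T^5$ remains the accepted result, but it was derived for noninteracting quasiparticles.

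In this paper we show that the ideal crystal itself has a linear term, with no disorder and no bare hopping at the nodes. A nodal quasiparticle spends part of its time as an electron of different momentum accompanied by a virtual plasmon. That electron can hop, and since the plasmon extends over neighbouring planes the hop need not destroy it. The hopping integral never changes sign, so these processes cannot cancel.

Our analysis has two parts. The first relates the slope of $\rho_s^c$ to the quasiparticle current, and assumes only that the low temperature state is a Fermi liquid of nodal quasiparticles. The second is a calculation of that current. Its main results are Eqs.~(\ref{positive}) and (\ref{eta}), which hold to leading order in the hopping and in the screened interaction.

Let us first define the model. We take a simple tetragonal stack of planes with spacing $d$,
\begin{align}
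H&=\sum_{k\sigma}\varepsilon_k c^\dagger_{k\sigma}c_{k\sigma}
+\frac12\sum_q V_q\,n_qn_{-q}+H_\parallel,\label{H}\\
\varepsilon_k&=\xi(k_\parallel)-2t_\perp(k_\parallel)\cos k_z,
\end{align}
where $t_\perp=t_\perp^0(\cos k_x-\cos k_y)^2/4$ with $t_\perp^0>0$. The term $H_\parallel$ contains the short-range interactions within each plane, including the one responsible for $d_{x^2-y^2}$ pairing. The Coulomb interaction is \cite{Fetter}
\begin{equation}
V_q=\frac{2\pi e^2}{\epsilon q_\parallel}\,S,\qquad
S=\frac{\sinh q_\parallel d}{\cosh q_\parallel d-\cos q_z},\label{V}
\end{equation}
with $\epsilon$ the background dielectric constant. We set $\hbar=k_B=1$ and measure $k_z$ in units of $1/d$. Sums are normalised per plane and per unit area, and $\int_q$ means $\int d^2q_\parallel/(2\pi)^2$.

A uniform superflow along $c$ attaches a phase $\theta$ to each interlayer hop, so that
\begin{equation}
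\varepsilon_k\to\xi-2t_\perp\cos k_z\cos\theta+v_k\sin\theta,\label{twist}
\end{equation}
with $v_k=2t_\perp(k_\parallel)\sin k_z$. In terms of the free energy $F$, the superfluid density is $\rho_s^c=\partial^2F/\partial\theta^2$ at $\theta=0$.

We work well below the maximum gap $\Delta_0$ and the Josephson plasma frequency $\omega_J$, and assume that the only thermal excitations are nodal quasiparticles. The superflow preserves the diagonal mirror planes, so the nodes stay on them. The exact quasiparticle energy can then be written
\begin{equation}
E_k(\theta)=\bar E_k(\theta)+\theta j_k+O(\theta^3).
\end{equation}
Here $\bar E_k$ is even in $\theta$ and conical about the four nodal lines, with velocities $v_F$ and $v_\Delta$, and $j_k$ is the $c$-axis current of the quasiparticle. All zero-point fluctuations are included in these quantities.

The thermal part of $F$ is $-2T\sum_k\ln(1+e^{-E_k/T})$. Differentiating twice gives
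\begin{equation}
\rho_s^c(T)-\rho_s^c(0)\simeq2\sum_kj_k^2f'(E_k)-\frac13\gamma''(0)\,T^3,\label{general}
\end{equation}
where $f$ is the Fermi function and $\gamma(\theta)T^2$ is the low temperature entropy calculated from $\bar E_k(\theta)$. The density of thermal quasiparticles is proportional to $T^2$, so their mutual interaction adds $O(T^4)$ to $F$. Each $\theta$ derivative removes at most one power of $T$, and the correction to Eq.~(\ref{general}) is therefore $O(T^2)$ or smaller. Each node has a density of states $E/2\pi v_Fv_\Delta$ per spin, and $-\int_0^\infty Ef'dE=T\ln2$. Hence
\begin{equation}
\rho_s^c(T)=\rho_s^c(0)-\frac{4\ln2}{\pi}
\left\langle\frac{j_{\rm node}^2}{v_Fv_\Delta}\right\rangle_{k_z}T+O(T^2).\label{slope}
\end{equation}
This is the $c$-axis form of a standard result of superconducting Fermi liquid theory \cite{Millis,Durst}. The $T^5$ law follows on putting $j_k=v_k$. Our task is to find $j_{\rm node}$ in the interacting system.

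There are two cases in which it remains zero. Suppose first that the interactions act only within the planes, where they may be arbitrarily strong. At $t_\perp=0$ the exact states $|k,n\rangle$, with one spin-up quasiparticle in plane $n$, are degenerate in $n$. Define the single-plane amplitudes $a_k=\langle k|c^\dagger_{k\uparrow}|0\rangle$ and $b_k=\langle k|c_{-k\downarrow}|0\rangle$. The matrix element of the hopping Hamiltonian $H_\perp$ factorises between the planes, and momentum conservation in each plane gives
\begin{equation}
\langle k,n|H_\perp|k,n+1\rangle=-t_\perp(k_\parallel)\left(|a_k|^2e^{i\theta}-|b_k|^2e^{-i\theta}\right).
\end{equation}
The resulting energy shift is $-2t_\perp[|a_k|^2\cos(k_z+\theta)-|b_k|^2\cos(k_z-\theta)]$. Thus $j_k=(|a_k|^2+|b_k|^2)v_k$ to first order in $t_\perp$, and this vanishes at the nodes.

Suppose next that an instantaneous density or spin interaction couples the planes, and treat it in self-consistent Hartree-Fock-Bogoliubov theory. The last term of Eq.~(\ref{twist}) is odd in $k$. It is proportional to the unit matrix in Nambu space and leaves the Bogoliubov eigenvectors unchanged. Near a node $v_k$ vanishes quadratically and the gap $\Delta_k$ only linearly, so $|v_k\sin\theta|\le\bar E_k$ for small $\theta$ and no quasiparticles are created at $T=0$. The mean fields are therefore those of the untwisted problem with $t_\perp$ replaced by $t_\perp\cos\theta$. It follows that, to all orders in $t_\perp$,
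\begin{equation}
j_k=v_k,\qquad\gamma''(0)=-t_\perp^0\,\partial\gamma/\partial t_\perp^0 .\label{HFB}
\end{equation}

Exchange does give the nodes a $c$-axis velocity. A repulsion $V_1(q_\parallel)$ between adjacent planes adds $\int_qV_1\,[t_\perp\Delta^2/2E^3]_{k+q}>0$ to the hopping in the quasiparticle dispersion, at lowest order. Equation (\ref{HFB}) shows that backflow removes the associated current, as it does in a normal Fermi liquid in the Hartree-Fock approximation. A finite $c$-axis dispersion at the nodes is thus not sufficient for a linear term.

Now let us consider the screened Coulomb interaction, which is both interlayer and retarded. At imaginary frequency it is
\begin{equation}
W(q,i\omega)=\frac{V_q}{1+V_q\Pi(q_\parallel,i\omega)},\label{W}
\end{equation}
where $\Pi$ is the polarizability of one plane. We calculate $j_{\rm node}$ to first order in $t_\perp$ and in $W$, which is the leading order of the high density expansion. As in Ref.~\cite{XW}, pairing is described by a mean field \cite{vertex}.

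The Nambu propagator of a plane is $G=(i\omega-h_k)^{-1}$, with $h_k=\xi_k\tau_3+\Delta_k\tau_1$, and the self-energy is
\begin{equation}
\Sigma(k,i\nu)=-\sum_{k'}\int\frac{d\omega}{2\pi}\,
W(k-k',i\nu-i\omega)\,\tau_3G(k',i\omega)\tau_3 .
\end{equation}
To first order in $\theta$, Eq.~(\ref{twist}) changes $G$ by $\theta v_kG^2$, where
\begin{equation}
G^2=\frac{E_k^2-\omega^2+2i\omega h_k}{(\omega^2+E_k^2)^2}.
\end{equation}
It does not change $W$ at first order in $t_\perp$, because the change of the polarization loop contains $\int dk_z\sin k_z=0$.

At a node we need $\nu=0$. Since $W$ is even in frequency, the term $2i\omega h_k$ drops out. The change of $\Sigma$ is then a multiple of the unit matrix, that is, a pure Doppler shift. The wavefunction renormalisation multiplies $v_k$, which is zero at the node. Using
\[
\frac{E^2-\omega^2}{(\omega^2+E^2)^2}=\partial_\omega\frac{\omega}{\omega^2+E^2}
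\]
and integrating by parts, we obtain
\begin{equation}
j_{\rm node}=\sum_{k'}v_{k'}\int_0^\infty\frac{d\omega}{\pi}\,
\frac{\omega\,\partial_\omega W(K-k',i\omega)}{\omega^2+E_{k'}^2},\label{jnode}
\end{equation}
where $K$ is the momentum of the node. This vanishes if $W$ is independent of $q_z$ or of $\omega$, in agreement with the two cases above.

For any even function $X(q_z)$ write $[X]_1=\int(dq_z/2\pi)X\cos q_z$. The $k_z'$ integral in Eq.~(\ref{jnode}) replaces $W\sin k_z'$ by $[W]_1\sin k_z$. Also $\partial_\omega W=-W^2\partial_\omega\Pi$, and $\Pi$ does not depend on $q_z$. Therefore $j_{\rm node}=2t_*\sin k_z$, with
\begin{equation}
t_*=\int_qt_\perp(K+q)\int_0^\infty\frac{d\omega}{\pi}\,
\frac{\omega\,(-\partial_\omega\Pi)\,[W^2]_1}{\omega^2+E_{K+q}^2}>0.\label{positive}
\end{equation}

The inequality holds because every factor is positive. First, $t_\perp>0$ away from the zone diagonals. Secondly, $\Pi$ has the spectral representation $\int_0^\infty d\Omega\,A(q_\parallel,\Omega)\,2\Omega/(\Omega^2+\omega^2)$ with $A\ge0$. So $\Pi>0$ and $-\partial_\omega\Pi>0$ for $\omega>0$. Thirdly, $V_q$ is positive and strictly decreasing on $0<q_z<\pi$. By Eq.~(\ref{W}) the same is true of $W$ and of $W^2$, and so
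\begin{equation}
[W^2]_1=\int_0^{\pi/2}\frac{dq_z}{\pi}\cos q_z\left[W^2(q_z)-W^2(\pi-q_z)\right]>0.
\end{equation}
Equation (\ref{slope}) now gives
\begin{equation}
\left.\frac{d\rho_s^c}{dT}\right|_{T=0}=-\frac{8\ln2}{\pi}\,\frac{t_*^2}{v_Fv_\Delta}<0 .\label{main}
\end{equation}

The argument does not depend on the band dispersion or on the form of $\Pi$. It is unaffected by adding an in-plane repulsion or umklapp terms to $V_q$, and it applies to any non-negative $t_\perp$, however high the order of its zeros. Since $t_*$ is linear in $t_\perp^0$, the slope is of the same order in the hopping as $\rho_s^c(0)$. Weak interlayer coupling does not suppress it in relative terms.

The integral can be done in closed form when $d$ is large compared with $1/k_F$ and with the Thomas-Fermi length $1/q_{\rm TF}$. The factor $[W^2]_1$ decays as $e^{-q_\parallel d}$, which confines the integral to $u\equiv q_\parallel d$ of order one. For $\omega\gg v_Fq_\parallel$ we have $\Pi=Dq_\parallel^2/\omega^2$, where $D$ is the Drude weight of a plane. Then
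\begin{equation}
W=V_q-g_q^2\frac{2\omega_q}{\omega^2+\omega_q^2},\qquad g_q^2=\tfrac12V_q\omega_q .\label{pole}
\end{equation}
Here $\omega_q=\omega_p\sqrt{uS/2}$ is the plasmon band of the layered electron gas \cite{Fetter}, and $\omega_p^2=4\pi e^2D/\epsilon d$. The frequency integral in Eq.~(\ref{jnode}) is
\begin{equation}
\int_0^\infty\frac{d\omega}{\pi}\frac{\omega}{\omega^2+E^2}\,
\partial_\omega\frac{-2g^2\Omega}{\omega^2+\Omega^2}=\frac{g^2}{(\Omega+E)^2}\label{mode}
\end{equation}
for a mode of frequency $\Omega$. This is the probability of finding the quasiparticle dissociated into a fermion and one quantum of the mode.

The ratio $E_{K+q}/\omega_q$ is of order $v_F/\omega_pd=(q_{\rm TF}d)^{-1/2}$ and may be dropped. The particle-hole continuum may be dropped as well. At $\omega\lesssim v_Fq_\parallel$, screening reduces $[W]_1$ by a factor $(q_{\rm TF}d)^{-2}$, while the energy denominator is smaller only by $(q_{\rm TF}d)^{-1/2}$. Hence
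\begin{equation}
t_*=\int_qt_\perp(K+q)\,[w]_1,\quad
w=\frac{V_q}{2\omega_q}=\frac{\sqrt2\,\pi\alpha d^2\sqrt S}{u^{3/2}},\label{w}
\end{equation}
with $\alpha=e^2/\epsilon d\omega_p$.

Near the node $t_\perp(K+q)=\kappa q_t^2$, where $q_t$ is the component transverse to the diagonal. The angular integral then gives
\begin{equation}
t_*=\frac{\sqrt2}{4}\,\frac{\kappa\alpha}{d^2}\,I,\qquad
I=\int_0^\infty du\,u^{3/2}[\sqrt S]_1 .
\end{equation}
With $r=e^{-u}$ we have $S=(1-r^2)/|1-re^{iq_z}|^2$. Expanding $(1-re^{\pm iq_z})^{-1/2}$, whose coefficients are $c_m=4^{-m}\binom{2m}{m}$, we find
\begin{align}
[\sqrt S]_1&=\sqrt{1-r^2}\sum_{m\ge0}c_mc_{m+1}r^{2m+1}\nonumber\\
&=\frac r2-\frac{r^3}{16}-\frac{5r^5}{128}-\cdots .
\end{align}
Since $\int_0^\infty u^{3/2}e^{-nu}du=(3\sqrt\pi/4)\,n^{-5/2}$, this gives $I\simeq0.66$. For a cylindrical Fermi surface with $t_\perp=t_\perp^0\cos^22\phi$, the curvature is $\kappa=4t_\perp^0/k_F^2$, and
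\begin{equation}
\eta\equiv\frac{t_*}{t_\perp^0}=\sqrt2\,I\,\frac{\alpha}{(k_Fd)^2}
\simeq0.93\,\frac{e^2}{\epsilon\,\omega_pk_F^2d^3}.\label{eta}
\end{equation}
This contains no adjustable parameter.

The plasmon model (\ref{pole}) can also be solved to all orders in $\alpha$, in the limit $\omega_q\to\infty$ at fixed $w$. We represent the second term of Eq.~(\ref{pole}) by bosons and make the Lang-Firsov transformation \cite{LF}. This subtracts $2g_q^2/\omega_q=V_q$ from the instantaneous interaction, cancelling it. Projected on the boson vacuum, it multiplies a hop through $R$ by $\exp[-\sum_qw(1-\cos q\cdot R)]$.

For a hop to the next plane with in-plane displacement $\varrho$, this factor is $e^{-C_0+C_1(\varrho)}$, where $C_0=\sum_qw$ and $C_1(\varrho)=\int_q[w]_1e^{iq\cdot\varrho}$. The phase $\theta$ multiplies the dressed hopping, so $j_k=2\tilde t\sin k_z$ with
\begin{equation}
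\tilde t=e^{-C_0}\left(t_\perp+[w]_1*t_\perp+\tfrac1{2!}[w]_1*[w]_1*t_\perp+\cdots\right),
\end{equation}
where $*$ is convolution in $k_\parallel$. Because $w\propto\sqrt{V_q}$ decreases with $q_z$, we have $[w]_1>0$. Every term is thus non-negative, and $\tilde t>0$ at the nodes for any coupling.

Where $t_\perp$ is quadratic the series can be summed, since second moments add under convolution. The result is $\tilde t=e^{C_1(0)-C_0}(t_\perp+t_*)$. In this limit higher orders in $\alpha$ change only the overall scale of the hopping, and Eq.~(\ref{eta}) is unaltered. Suppression of interlayer tunneling by charge fluctuations was discussed by Turlakov and Leggett \cite{TL}. What lifts the zero here is the dependence of the suppression on $\varrho$.

Other retarded interactions between planes also contribute to $t_*$. An optical phonon of frequency $\Omega$, shared by two adjacent planes, has $g_q^2=g^2(1\pm\cos q_z)$ according to its parity. Equations (\ref{jnode}) and (\ref{mode}) then give $t_*=\pm\frac12g^2\int_kt_\perp/(\Omega+E_k)^2$. For $\Delta_0\ll\Omega\ll E_F$ this is
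\begin{equation}
\eta_{\rm ph}=\pm\lambda/4,\qquad\lambda=2N(0)g^2/\Omega,\label{phonon}
\end{equation}
with $N(0)$ the density of states per spin. Such terms, and any bare nodal hopping, add to $\eta$. The sum can vanish only by accident.

We can now follow the cross-over to $T^5$. Take the cylindrical model at weak coupling, with $\Delta_k=\Delta_0\cos2\phi$. Near the nodes $j_k=2t_\perp^0(\cos^22\phi+\eta)\sin k_z$, and $\rho_s^c(0)=\frac32N(0)(t_\perp^0)^2$. For $E\ll\Delta_0$ the Fermi surface averages are
\begin{equation}
\left\langle{\rm Re}\,\frac{E\cos^{2m}2\phi}{\sqrt{E^2-\Delta_k^2}}\right\rangle
=c_m\left(\frac E{\Delta_0}\right)^{2m+1},
\end{equation}
with $c_0=1$, $c_1=1/2$ and $c_2=3/8$. The integrals $-2\int_0^\infty E^nf'dE$ equal $(2\ln2)T$, $9\zeta(3)T^3$ and $225\zeta(5)T^5$ for $n=1,3,5$. With $x=T/\Delta_0$, Eq.~(\ref{general}) becomes \cite{coefficient}
\begin{align}
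\frac{\rho_s^c(T)}{\rho_s^c(0)}\simeq1&-\frac{16\ln2}{3}\,\eta^2x-24\zeta(3)\,\eta\,x^3\nonumber\\
&-225\zeta(5)\,x^5+Bx^3.\label{cross}
\end{align}
The three terms that come from $j_k^2$ are comparable when $x^2\sim\eta$. The quasiparticle interaction then acts on a deformation $\theta j_kf'$ of total weight $O(x^3)$, so it modifies them only at order $x^6$. The constant $B=-\gamma''(0)\Delta_0^3/3\rho_s^c(0)$ contains the small $T^3$ term noted in Ref.~\cite{XW}. We have not evaluated it.

Collecting these results, we arrive at the following picture for a clean crystal. If $|B|\ll\eta$, the effective exponent of $\rho_s^c(0)-\rho_s^c(T)$ rises from 1 to 5 on warming. It passes through 3 at
\begin{equation}
T_\times=\left[\frac{16\ln2}{675\,\zeta(5)}\right]^{1/4}\sqrt\eta\,\Delta_0
\simeq0.35\sqrt\eta\,\Delta_0 .
\end{equation}
The $T^5$ law describes the quasiparticle contribution for $T_\times\ll T\ll\Delta_0$. A larger $|B|$ widens the cubic regime and confines the linear one to $x\lesssim\eta/\sqrt{|B|}$, but cannot remove it. Impurities cut off the linear regime when $T$ falls below the quasiparticle scattering rate, and the $T^2$ law of Ref.~\cite{XW} then applies.

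In comparing with experiment one should remember that cuprates are not high density electron gases, and that $(q_{\rm TF}d)^{-1/2}$ is only moderately small. For them Eq.~(\ref{eta}) is an order of magnitude estimate. Values representative of HgBa$_2$CuO$_{4+\delta}$ are $d=9.5$~\AA, $k_F=0.65$~\AA$^{-1}$, $\epsilon=4.5$ and $\omega_p=1$~eV. They give $\eta\approx0.008$ and $T_\times\approx0.03\Delta_0$. The change of $\rho_s^c$ at $T_\times$ is then only about two parts in $10^5$. There is thus no conflict with the observed $T^5$ behavior \cite{Pana}, and the Coulomb term is likely to be hidden by disorder in present samples.

The phonon term can be much larger, so Eq.~(\ref{cross}) makes the $c$-axis penetration depth a probe of retarded interlayer coupling. A bound $|\eta|\lesssim0.1$, of the size that Kim and Carbotte \cite{KC} inferred from plasma resonance data, would limit a single shared phonon to $\lambda\lesssim0.4$.

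In conclusion, the coincidence of the zeros of the gap and of the interlayer hopping does not protect the $c$-axis response from the nodes once the electrons interact. The zero of the quasiparticle current survives in-plane correlations at first order in the hopping, and instantaneous exchange in mean field theory. It is lifted by dynamical screening of the Coulomb interaction, which is present in every layered metal. To leading order in that interaction, $\rho_s^c$ in a clean tetragonal $d$-wave superconductor is linear in $T$ as $T\to0$, with the slope (\ref{main}), and $T^5$ is an intermediate temperature law.

\begin{thebibliography}{99}
\bibitem{vertex} We omit corrections to the density vertex from fluctuations of the pair field. They are important only when both $\omega$ and $v_Fq_\parallel$ are of order $\Delta_0$ or less, whereas Eq.~(\ref{positive}) is dominated by $q_\parallel\sim1/d$ and $\omega\sim\omega_p\gg\Delta_0$. As $\Delta_0\to0$ they disappear, while $t_*$ tends to a positive limit which gives the Landau current of the normal metal. The plasmon gap $\omega_J$ is negligible in $t_*$ for the same reason.
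\bibitem{coefficient} A hopping of the form $\cos^22\phi+{\rm const}$, including the cross term, was considered in Ref.~\cite{KC} with the constant as a free parameter. References \cite{XW,XPC} quote 450 for the $T^5$ coefficient. The moments given in the text yield $225\zeta(5)\simeq233$.
\end{thebibliography}

\end{document}
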